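\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SX}{\mathcal{G}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\zero}{\mathcal{Z}}
\newcommand{\bs}{\mathcal{B}}
\newcommand{\sh}{\mathcal{O}}
\newcommand{\ganz}{\overline{X}}
\newcommand{\rand}{\partial X}
\newcommand{\Lim}{L_\Gamma}
\newcommand{\radlim}{L_\Gamma^{\mathrm{rad}}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
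\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Hopf-Tsuji-Sullivan dichotomy by counting]{Hopf-Tsuji-Sullivan dichotomy for rank one groups\\ by counting orbit points along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D40, 20F67; Secondary: 37A40.}
\keywords{Hadamard space, rank one isometry, Hopf-Tsuji-Sullivan dichotomy, conformal density, mass transport.}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete isometry group of a proper Hadamard space whose limit set is infinite and contains a fixed point of a rank one isometry. We give a short proof of G.~Link's Hopf-Tsuji-Sullivan dichotomy for $\Gamma$, including ergodicity of the weak Ricks measure in the divergent case. Conservativity and ergodicity both come from one elementary observation on the orbit points near a geodesic. No ergodic theorem, differentiation theorem or second moment estimate is used.
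\end{abstract}

\maketitle

\section{Introduction}

Consider a discrete group $\Gamma$ of isometries of a proper Hadamard space $X$, and a point $o\in X$. We write $\SX$ for the space of parametrized geodesic lines, $[\SX]$ for the space of their parallel classes, and $\radlim\subseteq\Lim$ for the radial limit set and the limit set of $\Gamma$. A construction of R.~Ricks \cite{Ricks} attaches to a conformal density two measures invariant under the geodesic flow: the \emph{weak Ricks measure} on $\Gamma\backslash[\SX]$, carried by the rank one lines, and the \emph{Ricks measure} on $\Gamma\backslash\SX$, carried by the lines of zero width. The Hopf-Tsuji-Sullivan dichotomy says that the Poincar\'e series of $\Gamma$ decides whether these measures are conservative and ergodic or dissipative. All notions are defined in Sections~\ref{prelim} to~\ref{measures}.

The dichotomy goes back to E.~Hopf \cite{Hopf} and M.~Tsuji for hyperbolic surfaces and to D.~Sullivan \cite{Sullivan} for conformal densities. T.~Roblin \cite{Roblin} proved it for CAT$(-1)$ spaces, G.~Link and J.-C.~Picaud \cite{LinkPicaud} for rank one manifolds, and Link \cite{Link} for Hadamard spaces. Later R.~Coulon \cite{CoulonPS,CoulonErg} extended it to groups with a contracting element, and thereby removed a zero width hypothesis from Link's ergodicity statement; the part concerning the radial limit set is also due to W.~Yang \cite{Yang}. The purpose of this article is to give an elementary proof of the following two theorems.

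\begin{mainA}
Let $X$ be a proper Hadamard space and $\Gamma<\Is(X)$ a discrete group whose limit set is infinite and contains a fixed point of a rank one isometry of $X$. Let $(\mu_x)_{x\in X}$ be a $\Gamma$-invariant conformal density of dimension $\delta\ge0$ with $\mu_o(\rand)=1$, and let $m$ be its weak Ricks measure. Then either all statements in the first list hold, or all statements in the second list hold.

\smallskip\noindent Divergent case:
\begin{enumerate}
\item[(i)] $\sum_{\gamma\in\Gamma}\e^{-\delta d(o,\gamma o)}=\infty$.
\item[(ii)] $\mu_o(\radlim)=1$.
\item[(iii)] The geodesic flow is conservative for $m$.
\item[(iv)] The flow is ergodic for $m$, and $m$ is not carried by a single divergent orbit.
\end{enumerate}
Convergent case:
\begin{enumerate}
\item[(i)] $\sum_{\gamma\in\Gamma}\e^{-\delta d(o,\gamma o)}<\infty$.
\item[(ii)] $\mu_o(\radlim)=0$.
\item[(iii)] The geodesic flow is dissipative for $m$.
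\item[(iv)] The flow is not ergodic for $m$, unless $m$ is carried by a single divergent orbit.
\end{enumerate}
In particular the four statements of each list are equivalent.
\end{mainA}

\begin{mainB}
Suppose in addition that $\Lim$ contains both end points of a line of zero width. Then Theorem~A also holds with the Ricks measure on $\Gamma\backslash\SX$ in place of $m$, and in the divergent case the two measures coincide.
\end{mainB}

These contain Theorems~A and~B of \cite{Link} and their detailed versions, Theorems~10.1 and~10.2 there. Ergodicity in Theorem~A, without zero width, is due to Coulon \cite{CoulonErg}.

Link obtains conservativity from a second moment Borel-Cantelli lemma. She then shows that almost every line has zero width by comparing the transversals of recurrent lines, deduces that asymptotic lines approach each other, and applies Hopf's ratio ergodic theorem. Coulon, whose setting is more general, builds visual metrics on recurrent parts of the boundary and also applies Hopf's theorem.

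Here these steps are replaced by the following observation (Lemma~\ref{first}): if finitely many orbit points lie near a geodesic ending at $\eta$, then they all lie near the ray from the first of them to $\eta$. It is used twice.

First, we cover the boundary by the sets of those $\eta$ whose ray from $o$ passes near $\gamma o$ and afterwards near at most $n$ orbit points. These sets overlap at most $n$ times. This bounds the Poincar\'e series if the non-radial points have positive measure.

Second, we average a function of pairs $(\xi,\eta)$ of boundary points over the first $n$ orbit points near the ray from $o$ to $\eta$. The observation bounds the $\mathrm{L}^1$-norm of this averaging operator by $1+O(1/n)$. The operator fixes invariant functions, and it turns continuous functions into functions which asymptotically depend on $\eta$ alone. So an invariant function depends only on $\eta$, by symmetry only on $\xi$, and is therefore constant. We never need to know that the averages of a continuous function converge. Zero width of almost every line is now a consequence of ergodicity. Apart from basic CAT$(0)$ geometry and measure theory, the proof quotes only three lemmas from W.~Ballmann's book \cite{Ballmann}.

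Several ideas are borrowed. The first step is a last exit decomposition, as for transient Markov chains. Flow-free proofs of this step were given for Kleinian groups by W.~Thurston (see \cite{Ahlfors}) and P.~Tukia \cite{Tukia}, and following Tukia for Gromov hyperbolic spaces in \cite{MYJ}. The second step keeps the outline of Hopf's argument; see Y.~Coud\`ene \cite{Coudene} for an abstract version. Working with functions on pairs of boundary points, summing over group elements according to the Busemann cocycle, and using the contraction of the backward end points are ideas of U.~Bader and A.~Furman \cite{BF}, developed in \cite{CoulonErg,BCZZ}. For hyperbolic groups, \cite{BF} also contains a proof of ergodicity by Lebesgue differentiation. The change of variables in Lemma~\ref{transport} is the mass transport principle \cite{Haggstrom,BLPS}. What I have not found in earlier work is the bound of that lemma, which makes both the ergodic theorem and differentiation unnecessary.

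One further assertion of \cite{Link} needs a correction. Theorem~C there treats Knieper's measure on Hadamard manifolds without the zero width hypothesis. We prove it with this hypothesis (Corollary~\ref{knieper}) and show that it is false without it (Example~\ref{slab}).

The article is arranged as follows. Sections~\ref{prelim} and~\ref{rankone} contain the geometry, and Section~\ref{measures} the definition of the measures. Section~\ref{radial} relates the Poincar\'e series, the radial limit set and recurrence. Ergodicity is proved in Section~\ref{ergodic}. In Section~\ref{conclusion} we deduce the theorems and turn to manifolds.

\section{Preliminaries on rays and orbit points}\label{prelim}

Throughout, $X$ is a proper Hadamard space, that is, a proper CAT$(0)$ space; it need not be geodesically complete. For the standard facts below see \cite[Chapters~II.2 and~II.8]{BH}. The space $\ganz=X\cup\rand$ is compact and metrizable in the cone topology, and we fix a compatible metric $\rho$. The ray from $x\in X$ to $\eta\in\rand$ is denoted $[x,\eta)$. Convexity of the distance function has two consequences.
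\begin{enumerate}
\item[(C1)] If $\sigma,\sigma'$ are asymptotic rays, then $d(\sigma(t),\sigma'(t))$ is non-increasing in $t$.
\item[(C2)] If $y_n\in X$ and $\eta_n\in\rand$ are such that $d(o,y_n)\to\infty$ and $d(y_n,[o,\eta_n))$ is bounded, then $\rho(y_n,\eta_n)\to0$.
\end{enumerate}
The Busemann cocycle is $\bs_\eta(x,y)=\lim_{t\to\infty}\bigl(d(x,\sigma(t))-d(y,\sigma(t))\bigr)$, where $\sigma$ is any ray ending at $\eta$. It is continuous and invariant under isometries. It satisfies $|\bs_\eta(x,y)|\le d(x,y)$, and $\bs_\eta(x,y)=d(x,y)$ for $y\in[x,\eta)$. Hence
\begin{equation}\label{height}
d(y,[x,\eta))\le r\quad\Longrightarrow\quad \bs_\eta(x,y)\ge d(x,y)-2r .
\end{equation}

Let $\Gamma<\Is(X)$ be discrete and put $|\gamma|=d(o,\gamma o)$. For each $R$, only finitely many $\gamma\in\Gamma$ satisfy $|\gamma|\le R$. The limit set is $\Lim=\overline{\Gamma o}\cap\rand$. For $r>0$, $x,y\in X$ and $\eta\in\rand$ we define
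\begin{align*}
\Gamma_r(x,\eta)&=\{\gamma\in\Gamma\colon d(\gamma o,[x,\eta))\le r\},\\
\sh_r(x,y)&=\{\zeta\in\rand\colon d(y,[x,\zeta))\le r\}.
\end{align*}
The shadows $\sh_r(x,y)$ are closed, and $\alpha\Gamma_r(x,\eta)=\Gamma_r(\alpha x,\alpha\eta)$ for $\alpha\in\Gamma$. A point $\eta$ is \emph{radial} if $\Gamma_r(o,\eta)$ is infinite for some $r$. By (C1) the radial points form a $\Gamma$-invariant Borel set $\radlim$.

Here is the observation announced in the introduction.

\begin{lemma}\label{first}
Let $\sigma$ be a ray or a line with positive end point $\eta$. Let $F\subseteq\Gamma$ be finite and non-empty, with $d(\gamma o,\sigma)\le r$ for all $\gamma\in F$. Then $F\subseteq\Gamma_{2r}(\alpha o,\eta)$ for some $\alpha\in F$.
\end{lemma}

\begin{proof}
For $\gamma\in F$ choose $t_\gamma$ with $d(\gamma o,\sigma(t_\gamma))\le r$, and let $\alpha\in F$ minimize $t_\gamma$. By (C1), every $\sigma(t)$ with $t\ge t_\alpha$ is within $r$ of $[\alpha o,\eta)$.
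\end{proof}

\section{Rank one geodesics and the limit set}\label{rankone}

A line $v\in\SX$ has end points $v^\pm\in\rand$, and $\partial\SX\subseteq\rand\times\rand$ is the set of all pairs $(v^-,v^+)$. Two lines with the same pair of end points bound a flat strip. The \emph{width} of a pair in $\partial\SX$, or of a line joining it, is the supremum of the widths of these strips. Lines of finite width are called \emph{rank one}. We write $\reg$ and $\zero$ for the sets of lines of finite and of zero width, and $\partial\reg$ and $\partial\zero$ for the corresponding sets of pairs. An isometry is \emph{rank one} if it translates a rank one line non-trivially.

\begin{lemma}[{Ballmann \cite[Lemmas~III.3.1--III.3.3]{Ballmann}}]\label{ballmann}\
\begin{enumerate}
\item[(a)] Let $v\in\reg$ and $c>\width(v)$. There are neighborhoods $U^\pm$ of $v^\pm$ in $\ganz$ such that each point of $U^-$ is joined to each point of $U^+$ by a geodesic, and every such geodesic passes within $c$ of $v(0)$.
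\item[(b)] If $(\xi,\eta)\in\partial\reg$ and $(h_n)$ are isometries with $h_no\to\xi$ and $h_n^{-1}o\to\eta$, then $h_n$ is rank one for large $n$.
\item[(c)] A rank one isometry $h$ fixes exactly two points of $\rand$, namely the end points $h^\pm$ of its axes. Each of them is joined to every other point of $\rand$ by a rank one line.
\end{enumerate}
\end{lemma}

We will use three families of subsets of $\partial\reg$. Interiors are taken in $\rand\times\rand$.
\begin{itemize}
\item $P_r$ is the interior of the set of pairs in $\partial\SX$ for which \emph{every} joining line passes within $r$ of $o$.
\item $Q_r$ is the set of pairs in $\partial\reg$ for which \emph{some} joining line passes within $r$ of $o$.
\item $W_\varepsilon$ is the interior of the set of pairs in $\partial\SX$ of width at most $\varepsilon$.
\end{itemize}
Lemma~\ref{ballmann}(a) gives
\begin{equation}\label{exhaust}
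\partial\reg=\bigcup_{r\in\NN}P_r,\qquad \partial\zero=\bigcap_{k\in\NN}W_{1/k}.
\end{equation}
So $\partial\reg$ is open and $\partial\zero$ is Borel. Moreover $P_r\subseteq Q_r$, and by the Arzel\`a-Ascoli theorem $Q_r$ is the intersection of $\partial\reg$ with a compact set.

\emph{From now on $\Lim$ is infinite and contains a point $a$ fixed by a rank one isometry of $X$.} By Lemma~\ref{ballmann}(c) this holds in particular for the rank one groups of \cite{Link}, that is, if $\Gamma$ contains two rank one elements without a common fixed point. Each point of $\Gamma a$ is joined to all other points of $\rand$ by rank one lines. The next lemma is standard for rank one groups; we prove it under the present hypothesis.

\begin{lemma}\label{minimal}
The group $\Gamma$ fixes no point of $\rand$, and every non-empty closed $\Gamma$-invariant set $Z\subseteq\rand$ contains $\Lim$.
\end{lemma}

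\begin{proof}
Suppose $\gamma_no\to\xi$ and $\zeta_n\to\zeta$, where $\zeta_n\in\rand$ and $(\xi,\zeta)\in\partial\reg$. By Lemma~\ref{ballmann}(a) the rays $[\gamma_no,\zeta_n)$ pass at bounded distance from $o$. Translating by $\gamma_n^{-1}$ and using (C2) we get
\begin{equation}\label{contract}
\rho(\gamma_n^{-1}o,\gamma_n^{-1}\zeta_n)\to0 .
\end{equation}

Assume that $\Gamma$ fixes $\zeta\in\rand$. There is $\xi\in\Lim$ with $(\xi,\zeta)\in\partial\reg$: take $\xi=a$ if $\zeta\ne a$, and any $\xi\ne a$ otherwise. If $\gamma_no\to\xi$, then $\gamma_n^{-1}o\to\zeta$ by \eqref{contract}. So $\Gamma$ contains a rank one element $h$ by Lemma~\ref{ballmann}(b), and we may assume $\zeta=h^+$. Let $x$ lie on an axis of $h$ and let $\gamma\in\Gamma$. By (C1) we have $d(h^nx,\gamma h^nx)\le d(x,\gamma x)$ for $n\ge0$. By discreteness two of the elements $h^{-n}\gamma h^n$ coincide. Thus $\gamma$ commutes with a non-trivial power of $h$, and so fixes $h^-$ as well. Hence $\Gamma x$ lies on lines joining $h^-$ to $h^+$. Since this pair has finite width, $\Lim\subseteq\{h^-,h^+\}$, a contradiction.

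In particular $Z$ has at least two points. Choose $(\gamma_n)$ such that $\gamma_no\to a$ and $\gamma_n^{-1}o$ converges to some $b$, and choose $\zeta\in Z\setminus\{b\}$. If a subsequence of $\zeta_n=\gamma_n\zeta$ had a limit other than $a$, then \eqref{contract} would give $b=\zeta$. So $a\in Z$. Finally, given $\xi\in\Lim$, choose $(\gamma_n)$ such that $\gamma_n^{-1}o\to\xi$ and $\gamma_no$ converges to some $b$, and choose $a'\in\Gamma a\setminus\{b\}$. Then $\gamma_n^{-1}a'\to\xi$ by \eqref{contract}, so $\xi\in Z$.
\end{proof}

\section{Conformal densities and Ricks measures}\label{measures}

A normalized $\Gamma$-invariant conformal density of dimension $\delta$ is determined by $\mu=\mu_o$. This is a Borel probability measure on $\Lim$ such that
\begin{equation}\label{conformal}
\mu(\gamma^{-1}E)=\int_E\e^{\delta\bs_\eta(o,\gamma o)}\dd\mu(\eta)\qquad\text{for all }\gamma\in\Gamma\text{ and Borel sets }E\subseteq\rand .
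\end{equation}
By Lemma~\ref{minimal} the support of any such measure is all of $\Lim$.

The Gromov product of $(\xi,\eta)\in\partial\SX$ is $\Gr(\xi,\eta)=\frac12\sup_{x\in X}\bigl(\bs_\xi(o,x)+\bs_\eta(o,x)\bigr)$. The supremum is attained at every point of every line joining $\xi$ to $\eta$. On $\partial\reg$ we define
\[
\mathrm{d}\bmu(\xi,\eta)=\e^{2\delta\Gr(\xi,\eta)}\dd\mu(\xi)\dd\mu(\eta).
\]
This measure is invariant under the flip $(\xi,\eta)\mapsto(\eta,\xi)$, and it is $\Gamma$-invariant by \eqref{conformal} and the cocycle identity. We have $\bmu(Q_r)\le\e^{2\delta r}<\infty$. Every open subset of $\partial\reg$ meeting $\Lim\times\Lim$ has positive measure; in particular $\bmu\ne0$.

The geodesic flow is $(g^tv)(s)=v(s+t)$. The parallel class of $v\in\SX$ is identified with $[v]=\bigl(v^-,v^+,\bs_{v^+}(o,v(0))\bigr)$. Thus $[\SX]=\partial\SX\times\RR$, the flow translates the last coordinate, and $\gamma(\xi,\eta,s)=(\gamma\xi,\gamma\eta,s+\bs_{\gamma\eta}(o,\gamma o))$. For $v\in\reg$,
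\begin{equation}\label{origin}
d(o,v(0))\le r\ \Longrightarrow\ [v]\in Q_r\times[-r,r]\ \Longrightarrow\ d(o,v(0))\le3r+2\width(v).
\end{equation}
For the second implication, note that some $v(t)$ is within $r+\width(v)$ of $o$, and that $t=\bs_{v^+}(o,v(t))-\bs_{v^+}(o,v(0))$. As the width is at most $2r$ on $P_r$, it follows from \eqref{exhaust} and \eqref{origin} that $\Gamma$ acts properly on $[\reg]=\partial\reg\times\RR$.

The \emph{weak Ricks measure} is the measure induced by $\bmu\otimes\mathrm{d}s$ on $\Gamma\backslash[\reg]\subseteq\Gamma\backslash[\SX]$, see \cite{Ricks}. We need only the basic properties of a quotient measure: it is flow invariant, a Borel set is null exactly when its preimage is null, and the image of a Borel set $A$ has measure at most $(\bmu\otimes\mathrm{d}s)(A)$. The map $v\mapsto[v]$ identifies $\zero$ with $\partial\zero\times\RR$. The \emph{Ricks measure} is the restriction of the weak Ricks measure to $\Gamma\backslash\zero$, regarded as a measure on $\Gamma\backslash\SX$.

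To treat both at once, let $D$ be $\partial\reg$ or $\partial\zero$, and let $m_D$ be the corresponding measure on $\Omega_D=\Gamma\backslash(D\times\RR)$. A Borel set $W\subseteq\Omega_D$ is \emph{wandering} if the sets $g^kW$, $k\in\ZZ$, are pairwise disjoint. The flow is \emph{conservative} if all wandering sets are null, and \emph{dissipative} if countably many wandering sets cover $\Omega_D$ up to a null set. It is \emph{ergodic} if every invariant Borel set is null or conull. The words conservative and ergodic are reserved for non-zero measures. The orbit of $v$ is \emph{divergent} if $d(v(t),\Gamma o)\to\infty$ as $t\to\pm\infty$, that is, if neither end point of $v$ is radial.

Flow invariant Borel subsets of $\Omega_D$ correspond to $\Gamma$-invariant Borel subsets of $D$. So the flow is ergodic for $m_D$ if and only if $\Gamma$ acts ergodically on $(D,\bmu)$.

\section{The Poincar\'e series, radial points and recurrence}\label{radial}

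We begin with the usual estimate behind Sullivan's shadow lemma \cite{Sullivan}.

\begin{lemma}\label{shadow}
There are $r,c>0$ such that $\mu(\sh_r(x,o))\ge2c$ for all $x\in X$.
\end{lemma}

\begin{proof}
Otherwise there are $x_k\in X$ with $\mu(\sh_k(x_k,o))\to0$. Then $d(o,x_k)>k$ for large $k$, so along a subsequence $x_k\to\xi\in\rand$. Choose $a'\in\Gamma a\setminus\{\xi\}$ and apply Lemma~\ref{ballmann}(a) to a line from $\xi$ to $a'$. For large $k$ in the subsequence, $\sh_k(x_k,o)$ contains a fixed neighborhood of $a'$ in $\rand$. This neighborhood has positive measure, a contradiction.
\end{proof}

\begin{proposition}\label{series}
If $\sum_{\gamma\in\Gamma}\e^{-\delta|\gamma|}$ converges, then $\mu(\radlim)=0$. If it diverges, then $\mu(\radlim)=1$.
\end{proposition}

\begin{proof}
By \eqref{height} and \eqref{conformal} we have $\mu(\sh_r(o,\gamma o))\le\e^{2\delta r}\e^{-\delta|\gamma|}$ for all $r$ and $\gamma$. If the series converges, then for each $r$ almost every point lies in only finitely many of these shadows. So $\mu(\radlim)=0$.

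Now assume $\mu(\radlim)<1$; we show that the series converges. The normalized restriction of $\mu$ to the invariant set $\rand\setminus\radlim$ again satisfies \eqref{conformal}, so we may assume $\mu(\radlim)=0$. Take $r,c$ from Lemma~\ref{shadow}, and choose $n$ so large that
\[
A=\{\eta\in\rand\colon\#\Gamma_{2r}(o,\eta)\le n\}
\]
has measure at least $1-c$. Put $E_\gamma=\sh_r(o,\gamma o)\cap\gamma A$. By \eqref{conformal},
\[
\mu(E_\gamma)\ge\e^{-\delta|\gamma|}\mu(\gamma^{-1}E_\gamma)=\e^{-\delta|\gamma|}\mu\bigl(\sh_r(\gamma^{-1}o,o)\cap A\bigr)\ge c\,\e^{-\delta|\gamma|}.
\]
Suppose $\eta\in E_\gamma$ for all $\gamma$ in a finite non-empty set $F$. Lemma~\ref{first}, applied to $[o,\eta)$, gives $\alpha\in F$ with $F\subseteq\Gamma_{2r}(\alpha o,\eta)$. Since $\eta\in\alpha A$, this set has at most $n$ elements. Thus no point lies in more than $n$ of the sets $E_\gamma$, and
\[
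c\sum_{\gamma\in\Gamma}\e^{-\delta|\gamma|}\le\sum_{\gamma\in\Gamma}\mu(E_\gamma)\le n.\qedhere
\]
\end{proof}

The translation into properties of the flow is routine.

\begin{lemma}\label{flow}
Let $D$ be $\partial\reg$ or $\partial\zero$.
\begin{enumerate}
\item[(a)] If $\mu(\radlim)=1$, then every wandering subset of $\Omega_D$ is null.
\item[(b)] If $\mu(\radlim)=0$, then the flow is dissipative for $m_D$. If moreover it is ergodic, then $\bmu|_D$ is carried by a single $\Gamma$-orbit, and $m_D$ by a single divergent orbit of the flow.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in\NN$ let $K_r\subseteq\Omega_D$ be the image of $(D\cap Q_r)\times[-r,r]$. These sets have finite measure and cover $\Omega_D$. Let $\omega\in\Omega_D$ be represented by the line $v$. By \eqref{origin}, $v^+$ is radial if and only if there is an $r$ such that $g^k\omega\in K_r$ for infinitely many $k\in\NN$.

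(a) If $W$ is wandering, then for every $r$
\[
\int_W\#\{k\in\NN\colon g^k\omega\in K_r\}\dd m_D(\omega)=\sum_{k\in\NN}m_D(g^kW\cap K_r)\le m_D(K_r)<\infty .
\]
So almost every point of $W$ has a non-radial positive end point, and $W$ is null.

(b) The set $K_r\setminus\bigcup_{k\ge1}g^{-k}K_r$ is wandering. Almost every point of $K_r$ has a last visit to $K_r$ at integer times, and hence lies in an integer translate of this set. So the flow is dissipative.

Assume that it is ergodic, and choose $r$ with $\bmu(D\cap P_r)>0$. Almost every $z\in D$ is a pair of non-radial points. For such $z$ the set $\Gamma z\cap P_r$ is finite, because $\gamma^{-1}z\in P_r$ forces $\gamma o$ to lie within $r$ of a fixed line joining $z$. For each $O$ in a countable base of the topology of $\rand\times\rand$, the invariant set $\{z\in D\colon\Gamma z\cap P_r\cap O\ne\emptyset\}$ is null or conull. A finite set is determined by the basic open sets it meets, so $\Gamma z\cap P_r$ is the same set for almost all $z\in D$. By the choice of $r$ it is non-empty. Hence almost all $z\in D$ lie in one $\Gamma$-orbit.
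\end{proof}

\section{Ergodicity in the divergent case}\label{ergodic}

In this section we assume $\mu(\radlim)=1$. For $r\in\NN$ put
\[
L_r=\{\eta\in\rand\colon\Gamma_{2r}(o,\eta)\text{ is infinite}\},\qquad D_r=P_r\cap(\rand\times L_r).
\]
The sets $D_r$ have finite $\bmu$-measure and increase to a conull subset of $\partial\reg$.

Fix $r$. For $\eta\in L_r$ we list the elements $\gamma$ of $\Gamma_{2r}(o,\eta)$ as
\[
\gamma_1(\eta),\ \gamma_2(\eta),\ \gamma_3(\eta),\ \dots
\]
in order of increasing $\bs_\eta(o,\gamma o)$, breaking ties by a fixed enumeration of $\Gamma$. This is possible because $\bs_\eta(o,\gamma o)\ge|\gamma|-4r$ by \eqref{height}. Each $\gamma_k$ is a Borel function of $\eta$, and $|\gamma_k(\eta)|\to\infty$ as $k\to\infty$. Let $N=\#\{\gamma\in\Gamma\colon|\gamma|\le4r\}$.

\begin{lemma}\label{transport}
For every $n\in\NN$ and every Borel function $u\ge0$ on $\partial\reg$,
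\[
\int_{D_r}\sum_{k=1}^nu\bigl(\gamma_k(\eta)^{-1}\xi,\gamma_k(\eta)^{-1}\eta\bigr)\dd\bmu(\xi,\eta)\le(n+N)\int_{Q_{3r}}u\dd\bmu .
\]
\end{lemma}

\begin{proof}
Let $A_\gamma$ be the set of $(\xi,\eta)\in D_r$ for which $\gamma$ is one of $\gamma_1(\eta),\dots,\gamma_n(\eta)$. By $\Gamma$-invariance of $\bmu$, the left hand side equals
\[
\sum_{\gamma\in\Gamma}\int_{A_\gamma}u(\gamma^{-1}z)\dd\bmu(z)=\int_{\partial\reg}\#S(z)\,u(z)\dd\bmu(z),
\]
where $S(z)=\{\alpha\in\Gamma\colon\alpha^{-1}z\in A_{\alpha^{-1}}\}$. It suffices to show that $S(z)\ne\emptyset$ implies $z\in Q_{3r}$ and $\#S(z)\le n+N$.

Fix $z=(\xi,\eta)$ and a line $v$ from $\xi$ to $\eta$. Every $\alpha\in S(z)$ satisfies $\alpha^{-1}z\in P_r$ and $\alpha^{-1}\in\Gamma_{2r}(o,\alpha^{-1}\eta)$. Therefore
\begin{equation}\label{near}
d(\alpha o,v)\le r\qquad\text{and}\qquad d(o,[\alpha o,\eta))\le2r .
\end{equation}
By (C1) the ray $[\alpha o,\eta)$ stays within $r$ of $v$. So $d(o,v)\le3r$, and $z\in Q_{3r}$.

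Let $F$ be a finite non-empty set of elements $\beta\in S(z)$ with $|\beta|>4r$. By \eqref{near} and \eqref{height}, $\bs_\eta(\beta o,o)>0$ for all $\beta\in F$. By \eqref{near} and Lemma~\ref{first}, there is $\alpha\in F$ with $F\subseteq\Gamma_{2r}(\alpha o,\eta)$. So for each $\beta\in F$ the element $\alpha^{-1}\beta$ occurs in the list of $\alpha^{-1}\eta$. It occurs before $\alpha^{-1}$, since
\[
\bs_{\alpha^{-1}\eta}(o,\alpha^{-1}o)-\bs_{\alpha^{-1}\eta}(o,\alpha^{-1}\beta o)=\bs_\eta(\beta o,o)>0 .
\]
But $\alpha\in S(z)$, so $\alpha^{-1}$ is among the first $n$ entries of this list. Hence $\#F<n$, and $\#S(z)\le n+N$.
\end{proof}

\begin{proposition}\label{onevariable}
Let $f$ be a bounded $\Gamma$-invariant Borel function on $\partial\reg$. There is a Borel function $\phi$ on $\rand$ with $f(\xi,\eta)=\phi(\eta)$ for $\bmu$-almost all $(\xi,\eta)$.
\end{proposition}

\begin{proof}
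Fix $r\in\NN$ and $\varepsilon>0$, and abbreviate $\gamma_k=\gamma_k(\eta)$. Since $\bmu(Q_{3r})<\infty$, there is a continuous function $\theta$ on the compact metric space $\ganz\times\ganz$ with $\int_{Q_{3r}}|f-\theta|\dd\bmu<\varepsilon$. For $\eta\in L_r$ put
\[
\phi_n(\eta)=\frac1n\sum_{k=1}^n\theta(\gamma_k^{-1}o,\gamma_k^{-1}\eta).
\]
As $f$ is invariant, for $(\xi,\eta)\in D_r$ we have
\begin{equation}\label{split}
\begin{split}
|f(\xi,\eta)-\phi_n(\eta)|\le{}&\frac1n\sum_{k=1}^n|f-\theta|(\gamma_k^{-1}\xi,\gamma_k^{-1}\eta)\\
&+\frac1n\sum_{k=1}^n\bigl|\theta(\gamma_k^{-1}\xi,\gamma_k^{-1}\eta)-\theta(\gamma_k^{-1}o,\gamma_k^{-1}\eta)\bigr| .
\end{split}
\end{equation}
By Lemma~\ref{transport}, the integral over $D_r$ of the first average is at most $(1+N/n)\varepsilon$.

For the second average, choose a line $v$ from $\xi$ to $\eta$ with $d(o,v(0))\le r$. By (C1), $\gamma_ko$ is within $3r$ of a point $v(t_k)$ with $t_k\ge0$. Applying (C1) in the direction of $\xi$, we see that $[\gamma_ko,\xi)$ passes within $3r$ of $v(0)$, hence within $4r$ of $o$. Thus $[o,\gamma_k^{-1}\xi)$ passes within $4r$ of $\gamma_k^{-1}o$, and (C2) gives $\rho(\gamma_k^{-1}o,\gamma_k^{-1}\xi)\to0$. Since $\theta$ is uniformly continuous, the second average in \eqref{split} tends to zero at every point of $D_r$. It is uniformly bounded and $\bmu(D_r)<\infty$, so its integral over $D_r$ tends to zero too. Therefore
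\[
\limsup_{n\to\infty}\int_{D_r}|f(\xi,\eta)-\phi_n(\eta)|\dd\bmu(\xi,\eta)\le\varepsilon .
\]

So for each $r\in\NN$ there is a Borel function $\phi^{(r)}$ on $\rand$ whose distance from $f$ in $\mathrm{L}^1(D_r,\bmu)$, as a function of $\eta$, is at most $2^{-r}$. As the sets $D_r$ increase to a conull set, $\phi^{(r)}(\eta)\to f(\xi,\eta)$ almost everywhere. Let $\phi$ be the limit of $\phi^{(r)}$ where it exists, and zero elsewhere.
\end{proof}

\begin{theorem}\label{doubleergodic}
If $\mu(\radlim)=1$, then $\Gamma$ acts ergodically on $(\partial\reg,\bmu)$.
\end{theorem}

\begin{proof}
Let $f$ be the indicator function of an invariant Borel set. Applying Proposition~\ref{onevariable} to $f$ and to its flip, we get Borel functions $\phi,\psi$ with
\[
\psi(\xi)=f(\xi,\eta)=\phi(\eta)\qquad\text{for $\mu\otimes\mu$-almost all }(\xi,\eta)\in\partial\reg .
\]
Let $b\in\Lim\setminus\{a\}$. Then $(a,b)$ has an open neighborhood $U\times V\subseteq\partial\reg$, and $U$ and $V$ have positive measure. By Fubini's theorem, $\psi|_U$ and $\phi|_V$ are almost everywhere equal to one and the same constant. This constant does not depend on $b$, because any two neighborhoods of $a$ meet in a set of positive measure. Countably many such sets $V$ cover $\Lim\setminus\{a\}$, so $\phi$ is almost everywhere constant on $\Lim\setminus\{a\}$.

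The same holds on $\Lim\setminus\{a'\}$ for a second point $a'\in\Gamma a$. The set $\Lim\setminus\{a,a'\}$ is non-empty and open in $\Lim$, so it has positive measure and the two constants agree. Hence $\phi$, and with it $f$, is almost everywhere constant.
\end{proof}

\section{Conclusion and an example of positive width}\label{conclusion}

\begin{proof}[Proof of Theorems~A and~B]
Suppose that the Poincar\'e series converges. Then $\mu(\radlim)=0$ by Proposition~\ref{series}. Lemma~\ref{flow}(b) gives statements (iii) and (iv) of the convergent case, for both measures.

Suppose that it diverges. Then $\mu(\radlim)=1$ by Proposition~\ref{series}. The weak Ricks measure is non-zero. It is conservative by Lemma~\ref{flow}(a) and ergodic by Theorem~\ref{doubleergodic}. Almost every line has radial end points, so the measure is not carried by a divergent orbit.

Still in the divergent case, let $v\in\zero$ have both end points in $\Lim$. For each $k\in\NN$ the set $W_{1/k}$ is open, is $\Gamma$-invariant and contains $(v^-,v^+)$. So it has positive measure, and by Theorem~\ref{doubleergodic} it is conull. By \eqref{exhaust}, $\partial\zero$ is conull. Hence the Ricks measure coincides with the weak one and has the same properties.

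Finally, each statement of one list excludes the statement with the same number in the other list. This gives the equivalences.
\end{proof}

If $X$ is a Hadamard manifold, there is a third measure. \emph{Knieper's measure} on $\Gamma\backslash\SX$ (see \cite{Knieper} and \cite[Section~5]{Link}) is obtained by integrating, with respect to $\bmu$, the Riemannian volume of the union of the lines joining $\xi$ to $\eta$. This union splits as $C_{\xi\eta}\times\RR$, with $C_{\xi\eta}$ compact and convex.

\begin{corollary}\label{knieper}
Let $X$ be a Hadamard manifold. Under the hypotheses of Theorem~B, the dichotomy of Theorem~A holds for Knieper's measure. In the divergent case this measure equals the Ricks measure.
\end{corollary}

\begin{proof}
The two measures agree on $\Gamma\backslash\zero$, which settles the divergent case. In the convergent case, dissipativity follows as in Lemma~\ref{flow}(b), with $K_r$ the image of the set of lines whose origin is within $r$ of $o$. If Knieper's measure is ergodic, then so is $\bmu$. By the same lemma $\bmu$ is then carried by the orbit of one pair $(\xi,\eta)$ of non-radial points. The distance to the circumcenter of $C_{\xi\eta}$ defines an invariant function, which is almost everywhere constant only if $C_{\xi\eta}$ is a point. So the measure is carried by a single divergent orbit.
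\end{proof}

Proposition~1 of \cite{Link} asserts that the zero width hypothesis holds automatically when $X$ is geodesically complete, and Theorem~C there accordingly omits it. The following example contradicts both statements. It does not affect Theorems~A and~B of \cite{Link}.

\begin{example}\label{slab}
Let $w\colon\RR\to[1,\infty)$ be smooth and convex, with $w(t)=1$ exactly for $|t|\le1$. Give $X=\RR\times\HH^2$ the warped product metric $\mathrm{d}t^2+w(t)^2g_{\HH^2}$. Then $X$ is a Hadamard manifold, and $w$ is a convex function on it \cite{BishopONeill}. Its minimum set is the convex Riemannian product $Y=[-1,1]\times\HH^2$. Let $\Gamma$ be a torsion-free cocompact Fuchsian group acting on the second factor, and let $o\in Y$. Then $\Lim=\partial Y$ is a circle.

Along a line $(t(s),x(s))$ with both end points in $\partial Y$, the function $w$ is convex and bounded, hence constant. If this constant exceeded $1$, then $t$ would be constant with $w'(t)\ne0$, contradicting the geodesic equation $\ddot t=w(t)w'(t)|\dot x|_{\HH^2}^2$. So these lines are exactly the lines $\{t\}\times\ell$ with $|t|\le1$ and $\ell$ a line in $\HH^2$. All of them have width $2$. Thus every non-trivial element of $\Gamma$ is rank one, but no line of zero width has both end points in $\Lim$.

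The Poincar\'e series is that of the Fuchsian group and diverges at $\delta=1$. The visual measure on the circle satisfies \eqref{conformal}. The weak Ricks measure is a multiple of the Liouville measure of $\Gamma\backslash\HH^2$, and it is ergodic, as Theorem~A predicts. The Ricks measure vanishes. Knieper's measure is the product of the weak Ricks measure with Lebesgue measure on $[-1,1]$, so it is conservative but not ergodic.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V.~Ahlfors, \emph{M\"obius transformations in several dimensions}, Ordway Lectures, University of Minnesota, 1981.

\bibitem{BF} U.~Bader and A.~Furman, Some ergodic properties of metrics on hyperbolic groups, arXiv:1707.02020.

\bibitem{Ballmann} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} \textbf{9} (1999), 29--66.

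\bibitem{BishopONeill} R.~L.~Bishop and B.~O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} \textbf{145} (1969), 1--49.

\bibitem{BCZZ} P.-L.~Blayac, R.~Canary, F.~Zhu and A.~Zimmer, Patterson--Sullivan theory for coarse cocycles, arXiv:2404.09713.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Coudene} Y.~Coud\`ene, The Hopf argument, \emph{J. Mod. Dyn.} \textbf{1} (2007), 147--153.

\bibitem{CoulonPS} R.~Coulon, Patterson-Sullivan theory for groups with a strongly contracting element, arXiv:2206.07361.

\bibitem{CoulonErg} R.~Coulon, Ergodicity of the geodesic flow for groups with a contracting element, arXiv:2303.01390.

\bibitem{Haggstrom} O.~H\"aggstr\"om, Infinite clusters in dependent automorphism invariant percolation on trees, \emph{Ann. Probab.} \textbf{25} (1997), 1423--1436.

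\bibitem{Hopf} E.~Hopf, Ergodic theory and the geodesic flow on surfaces of constant negative curvature, \emph{Bull. Amer. Math. Soc.} \textbf{77} (1971), 863--877.

\bibitem{Knieper} G.~Knieper, The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds, \emph{Ann. of Math.} \textbf{148} (1998), 291--314.

\bibitem{Link} G.~Link, Hopf-Tsuji-Sullivan dichotomy for quotients of Hadamard spaces with a rank one isometry, \emph{Discrete Contin. Dyn. Syst.} \textbf{38} (2018). Statements are quoted from arXiv:1706.00402.

\bibitem{LinkPicaud} G.~Link and J.-C.~Picaud, Ergodic geometry for non-elementary rank one manifolds, \emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016); arXiv:1508.05854.

\bibitem{MYJ} K.~Matsuzaki, Y.~Yabuki and J.~Jaerisch, Normalizer, divergence type, and Patterson measure for discrete groups of the Gromov hyperbolic space, arXiv:1511.02664.

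\bibitem{Ricks} R.~Ricks, Flat strips, Bowen-Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces, \emph{Ergodic Theory Dynam. Systems} \textbf{37} (2017), 939--970.

\bibitem{Roblin} T.~Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, \emph{M\'em. Soc. Math. Fr.} \textbf{95} (2003).

\bibitem{Sullivan} D.~Sullivan, The density at infinity of a discrete group of hyperbolic motions, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{50} (1979), 171--202.

\bibitem{Tukia} P.~Tukia, The Poincar\'e series and the conformal measure of conical and Myrberg limit points, \emph{J. Anal. Math.} \textbf{62} (1994), 241--259.

\bibitem{Yang} W.~Yang, Conformal dynamics at infinity for groups with contracting elements, arXiv:2208.04861.

\end{thebibliography}

\end{document}
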